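# Psi-Calculi Unguarded: Multiparty Connectivity and Compositionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åman Pohjola showed that the bisimulation theory of psi-calculi survives when channel connectivity is an arbitrary binary relation. Two restrictions remain in that theorem: assertions under replication and case must be guarded, and an interaction has exactly two participants. We remove both.

We give a semantics for all agents of the grammar, in which any finite number of prefixes may interact, over any logic, monotonic or not. Strong bisimilarity satisfies all the standard congruence properties and algebraic laws. On the agents allowed before it is unchanged, although it now holds in many more environments. We also extend weak bisimilarity and weak congruence. For guarded agents the extension is conservative. We prove that it cannot stay conservative under unguarded replication in any semantics that respects finite unfoldings.

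## 1. Introduction

This paper concerns two limits on what can be written in a psi-calculus: where assertions may occur, and how many prefixes may meet in one interaction.

Psi-calculi [2] extend the pi-calculus with arbitrary data and with *assertions* $(\!|\Psi|\!)$, agents that contribute facts to their environment. If the facts are name fusions, one might write

$$!(\nu x)\big((\!|x=a|\!)\mid \underline{x}(\lambda y)y.P\big)\qquad\text{or}\qquad \mathbf{case}\ \varphi:\big((\!|a=b|\!)\mid\overline{a}N.Q\big).$$

The first is a server in which every copy has its own alias for $a$. The second fuses $a$ and $b$ only if its branch is taken. Neither is a legal agent, because an assertion under replication or case must lie beneath a prefix. The difficulty is real. The law $!P\sim P\mid{!P}$ makes the server assert infinitely many facts about infinitely many private names, and in a non-monotonic logic their consequences need not stabilise.

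Åman Pohjola [1] proved the congruence and algebraic properties of bisimilarity without assuming that connectivity is symmetric or transitive. That result keeps the guardedness restriction and is confined to binary communication. Broadcast psi-calculi [4] allow many receivers, but keep guardedness and constrain the names that broadcast channels may contain.

Our main result is that the theorem of [1] holds without guardedness, and for connectivity of arbitrary arity. There are two ideas. Entailment from a replicated agent is defined by an infinitary induction, chosen so that it is compositional. Assertions in a case branch take effect in the very step that selects the branch. The cost is a larger label, which lists the other participants of an interaction and the conditions they need.

**Contributions.**

- We define a semantics for all agents and for multiparty connectivity (Section 2).
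- We prove the congruence properties and all ten algebraic laws of [1] for strong bisimilarity. We prove their weak counterparts too, where replication requires statically equivalent agents (Section 3.2).
- We obtain a weak congruence for all operators (Section 3.3).
- We prove conservativity. In particular, agents that are strongly bisimilar in [1] stay so in the presence of unguarded replication and case (Section 3.4).
- We prove that the corresponding statement for weak equivalence is impossible, and that our hypotheses on replication are needed (Section 3.5).
- We obtain broadcast with no side-condition on channels, as anticipated in [1] (Section 4).

Unlike those of [1], our proofs are not machine-checked.

## 2. Definitions

We use nominal sets as in [1, 2]. The support of $X$ is $\mathrm n(X)$, and $\#$ denotes freshness. Multiset union is written $+$.

**Definition 2.1 (Parameters).** A calculus has finitely supported nominal sets of terms $M,N,K,L$, assertions $\Psi$ and conditions $\varphi$. Each has an equivariant substitution function, with the laws of [2]:

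- if $\tilde x\subseteq \mathrm n(N)$ then $\mathrm n(\tilde L)\subseteq \mathrm n(N[\tilde x:=\tilde L])$;
- if $\tilde y\,\#\,X,\tilde x$ then $X[\tilde x:=\tilde L]=((\tilde x\,\tilde y)\cdot X)[\tilde y:=\tilde L]$.

An *offer* is an output $\overline MN$ or an input $\underline MN$, with *subject* $M$ and *message* $N$. There are two more parameters.

1. *Entailment* $\vdash$ is any equivariant relation between finite multisets of assertions and conditions.
2. *Connectivity* is an equivariant partial function $\mathrm{link}$ from finite multisets of offers to finite sets of conditions. Whenever $\mathrm{link}(S)$ is defined, every name in an input message of $S$ must occur in some output message of $S$.

The offers in $S$ may interact when the conditions in $\mathrm{link}(S)$ hold. The requirement on names says that nobody receives a name that nobody has sent.

A *binary calculus* is one that comes from a valid psi-calculus of [1]. There $\Theta\vdash\varphi$ means $\bigotimes\Theta\vdash\varphi$, and $\mathrm{link}$ is defined only by

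$$\mathrm{link}(\{\overline MN,\underline KN\})=\{M\rightsquigarrow K\},$$

where $\rightsquigarrow$ is channel connectivity.

**Definition 2.2 (Agents).**

$$P::=\mathbf 0\ \big|\ (\!|\Psi|\!)\ \big|\ \overline MN.P\ \big|\ \underline M(\lambda\tilde x)N.P\ \big|\ \mathbf{case}\ \tilde\varphi:\tilde P\ \big|\ P\mid P\ \big|\ (\nu a)P\ \big|\ !P$$

An agent is *assertion-guarded* if all its assertions lie beneath prefixes. It is *classical* if all its case branches and replicated subterms are assertion-guarded. Only classical agents are admitted in [1]; we admit all agents.

An *atom* is an assertion, a prefixed agent, a case or a replication. A *flat* agent is a finite multiset of atoms in parallel. Moving restrictions outwards turns any agent into its *flattening* $(\nu B)R$, with $R$ flat. We write $P^n$ for $n$ parallel copies of $P$.

*Structural congruence* $\equiv$ is the least equivalence that is preserved by parallel and restriction and contains the commutative monoid laws for $(\mid,\mathbf 0)$ together with

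$$(\nu a)\mathbf 0\equiv\mathbf 0,\quad (\nu a)(\nu b)P\equiv(\nu b)(\nu a)P,\quad P\mid(\nu a)Q\equiv(\nu a)(P\mid Q)\ \ (a\,\#\,P),\quad !P\equiv P\mid{!P}.$$

**Definition 2.3 (Environments).** An *environment* $E,X,Y$ is a finite multiset of assertions and of replications that are not assertion-guarded. It is *simple* if it contains only assertions; $\Theta$ ranges over simple environments. We write $\mathrm{as}(E)$ for the assertions in $E$. The *frame* $\mathcal F(R)$ of a flat agent is the multiset of its atoms of these two kinds.

Inside a judgement, $E+P$ abbreviates $E+\mathcal F(R)$, where $(\nu B)R$ is a flattening of $P$ with $B$ fresh for the rest of the judgement. By equivariance the choice of $B$ does not matter.

**Definition 2.4 (Satisfaction).** For finite sets $\Phi$ of conditions, $E\models\Phi$ is defined inductively by

$$\frac{\Theta\vdash\varphi\ \text{ for all }\varphi\in\Phi}{\Theta\models\Phi}\ \text{Base}\qquad \frac{E+P+{!P}\models\Phi}{E+{!P}\models\Phi}\ \text{Copy}\qquad \frac{E+P^n\models\Phi\ \text{ for infinitely many }n}{E+{!P}\models\Phi}\ \text{Limit}$$

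Derivations are well-founded but may branch infinitely. Copy and Limit are trivially valid when $P$ is assertion-guarded. All of $\Phi$ is checked in one derivation, so conditions that hold only at different stages cannot be combined.

An *unfolding* of $E$ is obtained by finitely often adding a fresh copy of $P$ beside some $!P$. We write $P\simeq_EQ$ (*static equivalence*) if $E+X+P\models\Phi\iff E+X+Q\models\Phi$ for all $X$ and $\Phi$.

Next we describe how an agent selects the prefixes that take part in a step.

**Definition 2.5 (Openings).** An *opening* $(\nu B)(\Phi,G,R)$ consists of a finite set $\Phi$ of guards, a finite multiset $G$ of selected prefixed agents, and a flat *rest* $R$. The finite set $B$ binds into all three, and openings are identified up to renaming and vacuous binders. An opening is *active* if $G\neq\emptyset$ and *idle* otherwise. The sum of two openings is their componentwise union, with the binders of each chosen fresh for the other.

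The openings of an agent are as follows.

- $\mathbf 0$ has the opening $(\emptyset,\emptyset,\mathbf 0)$, and every atom $U$ has the opening $(\emptyset,\emptyset,U)$.
- $P\mid Q$ has the sums of an opening of $P$ and an opening of $Q$.
- $(\nu a)P$ has $(\nu a)t$ for each opening $t$ of $P$.
- A prefixed agent $U$ also has $(\emptyset,\{U\},\mathbf 0)$.
- $\mathbf{case}\ \tilde\varphi:\tilde P$ also has $(\nu B)(\Phi\cup\{\varphi_i\},G,R)$ for each active opening $(\nu B)(\Phi,G,R)$ of $P_i$ with $B\,\#\,\varphi_i$.
- $!P$ also has $(\nu B)(\Phi,G,R\mid{!P})$ for each active opening $(\nu B)(\Phi,G,R)$ of some $P^m$ with $B\,\#\,P$.

Every agent has exactly one idle opening, its flattening.

Selected prefixes *fire*. The agent $\overline MN.P$ fires with offer $\overline MN$ and continuation $P$. If $\tilde x\subseteq\mathrm n(N)$, then $\underline M(\lambda\tilde x)N.P$ fires with offer $\underline M\,N[\tilde x:=\tilde L]$ and continuation $P[\tilde x:=\tilde L]$, for any $\tilde L$. We write $G\Downarrow(S,D)$ if firing every member of $G$ can give the offers $S$ and the parallel composition $D$ of continuations.

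**Definition 2.6 (Labels).** A label $\ell$ is a *test* $?\Phi$ or an *action* $(\nu A)(S,\Phi)$. Here $S$ is a finite multiset of offers and $A\subseteq\mathrm n(S)$. The names in $A$ may occur only in input messages of $S$, and not in $\Phi$. An action is *visible* if $S\ne\emptyset$. We write $\tau$ for the action $(\emptyset,\emptyset)$. Tests have no bound names.

The offers $S$ and guards $\Phi$ belong to the *other* participants. The set $A$ contains the private names that they receive.

**Definition 2.7 (Operational semantics).** We have $E\rhd P\xrightarrow{?\Phi}P$ iff $E+P\models\Phi$. We have

$$E\rhd P\xrightarrow{(\nu A)(S,\Phi)}(\nu B{\setminus}A)(R\mid D)$$

iff $P$ has an active opening $(\nu B)(\Phi',G,R)$ with $G\Downarrow(S',D)$ such that

$$A\subseteq B,\qquad B\,\#\,E,P,\Phi,\qquad B{\setminus}A\ \#\ S,\qquad E+\mathcal F(R)\models\Phi\cup\Phi'\cup\mathrm{link}(S+S').$$

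In particular, $\mathrm{link}(S+S')$ must be defined. Derivatives are taken up to $\equiv$.

**Example 2.8.** In a binary calculus of fusions, consider

$$\big(\mathbf{case}\ \varphi:((\!|a=b|\!)\mid\overline aN.Q)\big)\mid\underline b(\lambda y)y.P.$$

The frame is empty, so a bystander does not see the fusion. The opening that selects both prefixes has guard $\varphi$ and rest $(\!|a=b|\!)$. If the fusion entails $\varphi$, there is a $\tau$-step to $(\!|a=b|\!)\mid Q\mid P[y:=N]$.

## 3. Meta-theory

### 3.1. Frames and transitions

**Lemma 3.1.**

1. $E+{!P}\models\Phi$ iff $E+P+{!P}\models\Phi$.
2. If $P\simeq_\Theta Q$ then $!P\simeq_\Theta{!Q}$.

*Proof.* (1) One direction is Copy. The other is trivial if $P$ is assertion-guarded, and is otherwise by induction on the derivation. If the last rule acts on an atom of $E$, apply the induction hypothesis to its premises and reapply the rule. If it is Copy on $!P$, its premise is the goal. If it is Limit on $!P$, then $E+P+P^{n-1}\models\Phi$ for infinitely many $n$, and Limit gives the goal.

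(2) Exchanging one copy at a time gives $P^n\simeq_\Theta Q^n$. We show that $E+\Theta+{!P}\models\Phi$ implies $E+\Theta+{!Q}\models\Phi$. If $P$ is assertion-guarded, then $E+\Theta+P^n\models\Phi$ for all $n$; exchange the copies and apply Limit.

Otherwise use induction on the derivation, noting that no rule removes $\Theta$. Rules acting on $E$ are handled as in (1). For Limit on $!P$, exchange the copies and apply Limit. For Copy on $!P$, the induction hypothesis gives $E+\Theta+P+{!Q}\models\Phi$; exchange $P$ for $Q$ and apply Copy. ∎

The next result shows that satisfaction has the intended meaning.

**Proposition 3.2.**

1. If the frame of a flattening of $P$ is simple, then $\Theta+{!P}\models\Phi$ iff $\Theta+P^n\models\Phi$ for infinitely many $n$.
2. If $E\models\Phi$, then $\mathrm{as}(E')\models\Phi$ for some unfolding $E'$ of $E$.
3. If every simple environment containing $\mathrm{as}(E)$ satisfies $\Phi$, then $E\models\Phi$.

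Consequently, in a monotonic logic, $E\models\Phi$ iff the assertions of some unfolding of $E$ entail $\Phi$.

*Proof.* (1) and (2) are by induction on derivations. For Limit in (2), an unfolding of $E+P^n$ together with $!P$ is an unfolding of $E+{!P}$. For (3), apply Limit repeatedly. Each application replaces a replication by strictly smaller atoms, and the multiset order is well-founded. The consequence follows from (2), (3) and Copy. ∎

**Lemma 3.3 (Names).** Let $G\Downarrow(S',D)$. Then $\mathrm n(D)\subseteq\mathrm n(G)\cup\mathrm n(S')$. If $\mathrm{link}(S+S')$ is defined, then a name that is fresh for $G$ and for the output messages of $S$ occurs in no message of $S+S'$, and is fresh for $S'$ and $D$.

*Proof.* The first substitution law puts the names of each $\tilde L$ in the corresponding message. Equivariance and the second law show that substitution introduces no other names. A name as in the second claim occurs in no output message, and hence in no input message. The subjects of $S'$ come from $G$. ∎

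Hence vacuous binders do not affect transitions, and a derivative of $P$ has only names from $P$ and the label. In particular, $\tau$-steps create no free names.

**Lemma 3.4.** Structurally congruent agents are statically equivalent and have the same transitions.

*Proof.* Openings are defined compositionally. The laws for $\mid$, $\mathbf 0$ and $\nu$ are identities between sets of openings.

The agents $!P$ and $P\mid{!P}$ have the same active openings. Their idle openings differ by an idle copy of $P$ beside $!P$. In any context of parallel and restriction, this copy does not affect satisfaction, by Lemma 3.1(1). Its binders are not extruded and do not enter $D$, by Lemma 3.3. So the derivatives are structurally congruent. ∎

For a set $W$ of names, let $\ell{\setminus}W$ be $\ell$ with $W$ removed from its binder.

**Lemma 3.5 (Scope).** Let $\ell$ have bound names $A$, fresh for $E$ and $(\nu W)P$. Then $E\rhd(\nu W)P\xrightarrow{\ell}T$ iff, for some alpha-variant with $W\,\#\,E$ and $W{\setminus}A\,\#\,\ell$,

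$$E\rhd P\xrightarrow{\ell\setminus W}P'\quad\text{and}\quad T\equiv(\nu W{\setminus}A)P'.$$

*Proof.* The openings of $(\nu W)P$ are those of $P$ with $W$ added to the binder. Split the side-conditions of Definition 2.7 between $W$ and the remaining binders. ∎

**Lemma 3.6 (Parallel).** Let $R$ be flat, and let $\ell$ have bound names $A\,\#\,E,P,R$. Then $E\rhd P\mid R\xrightarrow{\ell}T$ iff one of the following holds.

(i) $E+\mathcal F(R)\rhd P\xrightarrow{\ell}P'$ and $T\equiv P'\mid R$.

(ii) The label is $\ell=(\nu A)(S,\Phi)$, the agent $R$ has an active opening $(\nu C)(\Phi_R,G,R')$ with $G\Downarrow(S_R,D)$, and

$$E+\mathcal F(R')\rhd P\xrightarrow{\ell'}P',\qquad T\equiv(\nu W)(P'\mid R'\mid D).$$

Here $\ell'$ is either the test $?(\Phi\cup\Phi_R\cup\mathrm{link}(S+S_R))$, in which case we put $A'=\emptyset$, or the visible action $(\nu A')(S+S_R,\Phi\cup\Phi_R)$. The side-conditions are

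$$W=(A'\cup C){\setminus}A,\qquad A\subseteq A'\cup C,\qquad W\,\#\,S,\qquad C\,\#\,E,P,R,\Phi,\qquad A'\,\#\,C,R.$$

In case (ii), $\mathcal F(R')=\mathcal F(R)+X_R$ for some $X_R$, which is empty if $R$ is classical.

*Proof.* Tests fall under (i) by definition. An action comes from the sum of an opening $(\nu B)t$ of $P$ and an opening of $R$. If the latter is idle it has no binders, and we have (i). Suppose that it is active.

If $t$ is idle, then $B$ is fresh for $G$ and for the subjects and output messages of $S$. By Lemma 3.3 it is fresh for $S$, $S_R$ and $D$. So $B$ is disjoint from $A$ and can be moved back around $P$. The satisfaction judgement is then exactly the test $\ell'$.

If $t$ is active, let $A'=B\cap\mathrm n(S+S_R)$. These names occur only in input messages: in $S$ by the conditions on $\ell$, and in $S_R$ because $B\,\#\,G$. So the action $\ell'$ is well formed, and the same satisfaction judgement derives the transition of $P$. The names $B{\setminus}A'$ are fresh for $R'$, and for $D$ by Lemma 3.3. They can therefore be moved into $P'$, which gives the stated form of $T$.

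Conversely, take the opening behind the transition of $P$, which is the idle one for a test. Rename its binders outside $A'$ to be fresh for everything else, and add the opening of $R$. The listed side-conditions give those of Definition 2.7, and the satisfaction judgement is the same.

Finally, an opening of $R$ keeps all its assertion and replication atoms. Any new atoms come from case branches and replicated agents. If $R$ is classical, these contribute nothing to the frame. ∎

### 3.2. Strong and weak bisimulation

Write $E\rhd P\Longrightarrow P'$ for zero or more $\tau$-steps under $E$. A *challenge* at a triple $(E,P,Q)$ consists of environments $X,Y$ and a transition $E+X\rhd P\xrightarrow{\ell}P'$ whose bound names are fresh for $E,X,P,Q$. An *answer* is a sequence

$$E\rhd Q\Longrightarrow Q_1,\qquad E+X\rhd Q_1\xrightarrow{\ell}Q_2,\qquad E+X+Y\rhd Q_2\Longrightarrow Q'.$$

Its *outcome* is $(E+X+Y,P',Q')$. The answer is *prompt* if it has no leading $\tau$-steps, and *exact* if it has neither leading nor trailing ones. Intuitively, $X$ is asserted by the case branches of a partner, and $Y$ by the partner's continuation.

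**Definition 3.7 (Bisimulation).** Let $\mathcal R$ be a set of triples that is symmetric in the agents and *closed under extension*: $(E,P,Q)\in\mathcal R$ implies $(E+X,P,Q)\in\mathcal R$.

- $\mathcal R$ is a *strong bisimulation* if every challenge at a triple of $\mathcal R$ has an exact answer with outcome in $\mathcal R$.
- $\mathcal R$ is a *weak bisimulation* if, at each of its triples, every challenge by a test or a visible action has an answer with outcome in $\mathcal R$, and every $E\rhd P\xrightarrow{\tau}P'$ is answered by some $E\rhd Q\Longrightarrow Q'$ with $(E,P',Q')\in\mathcal R$.

The largest such relations are written $P\sim_EQ$ and $P\approx_EQ$. Their *classical* variants $\sim^c$ and $\approx^c$ use only classical agents, simple environments, and challenges with $X=\emptyset$.

For strong bisimulation, closure under extension lets us take $X=Y=\emptyset$. The definition then has its familiar form, with tests expressing static equivalence.

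All four relations are equivariant equivalences, and each strong relation is contained in the corresponding weak one. For transitivity, rename the bound names of a challenge away from the middle agent, and answer the three parts of its answer in turn.

Let $\mathcal R^\nu=\{(E,(\nu W)P,(\nu W)Q):(E,P,Q)\in\mathcal R,\ W\,\#\,E\}$.

**Lemma 3.8 (Up to restriction).** Suppose $\mathcal R$ is equivariant and satisfies one of the four definitions, except that outcomes need only lie in $\mathcal R^\nu$. Then $\mathcal R^\nu$ satisfies that definition.

*Proof.* For closure under extension, rename $W$ away from the added environment.

Consider a challenge to $(\nu W)P$ with bound names $A$. By Lemma 3.5, after renaming $W$ on both sides, it comes from a challenge to $P$ with label $\ell{\setminus}W$. We may assume $W\,\#\,E,X$ and $W{\setminus}A\,\#\,Y$. Lift the answer of $Q$ by the same lemma. The leading steps take place under $(\nu W)$ and create no names. The middle step leaves the binder $(\nu W{\setminus}A)$, under which the trailing steps take place. The outcome lies in $(\mathcal R^\nu)^\nu=\mathcal R^\nu$. Answers to $\tau$-steps lift in the same way. ∎

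**Theorem 3.9 (Congruence properties).** In any calculus, let $\asymp$ be any of $\sim,\approx,\sim^c,\approx^c$, and let $P\asymp_EQ$. Then:

1. $(\nu x)P\asymp_E(\nu x)Q$ if $x\,\#\,E$.
2. $P\mid R\asymp_EQ\mid R$.
3. $!P\asymp_E{!Q}$ if $E$ is simple and $P\simeq_EQ$.
4. $\overline MN.P\asymp_E\overline MN.Q$.
5. For $\sim$ and $\sim^c$: if $P_i\asymp_EQ_i$ for all $i$, then $\mathbf{case}\ \tilde\varphi:\tilde P\asymp_E\mathbf{case}\ \tilde\varphi:\tilde Q$.

For the classical variants, all agents displayed are assumed classical. The hypothesis $P\simeq_EQ$ in (3) is automatic for $\sim$ and for assertion-guarded agents. Clause (3) of [1] likewise has a simple environment. Thus, for $\sim$, these are the congruence properties of [1] with all guardedness hypotheses deleted.

*Proof.* (1) Apply Lemma 3.8 to $\asymp$.

(2) We apply Lemma 3.8 to

$$\mathcal R=\{(E,P\mid R,Q\mid R): R\text{ flat},\ P\asymp_{E+\mathcal F(R)}Q\}.$$

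This suffices, by flattening $R$ and using closure under extension. Decompose a challenge to $P\mid R$ by Lemma 3.6.

In case (i) it is a challenge to $P$ at $E+\mathcal F(R)$. Each step of the answer of $Q$ lifts by (i), and the outcome is in $\mathcal R$.

In case (ii), choose $W$ fresh also for $Q$ and $Y$. Flatten $D$ as $(\nu C')R_D$, with $C'$ fresh. Challenge $P$ at $E+\mathcal F(R)$ with the label $\ell'$ and the environments $X+X_R$ and $Y+\mathcal F(R_D)$. This is allowed in all four games, since $\ell'$ is a test or a visible action, and $X_R$ is empty in the classical ones. We obtain

$$E+\mathcal F(R)\rhd Q\Longrightarrow Q_1,\qquad E+X+\mathcal F(R')\rhd Q_1\xrightarrow{\ell'}Q_2,$$

$$E+X+Y+\mathcal F(R'\mid R_D)\rhd Q_2\Longrightarrow Q',$$

with $P'$ and $Q'$ related in the last environment.

The first part lifts by (i). Since $\mathrm n(Q_1)\subseteq\mathrm n(Q)$, the side-conditions of (ii) hold for $Q_1$, and

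$$E+X\rhd Q_1\mid R\xrightarrow{\ell}(\nu W\cup C')(Q_2\mid R'\mid R_D).$$

The last part lifts by (i) and Lemma 3.5. The outcome is in $\mathcal R^\nu$. Exact answers lift to exact answers. If $\ell=\tau$ and $X=Y=\emptyset$, the whole lifted answer consists of $\tau$-steps under $E$.

(3) Let $Z=\mathcal F(!P)$ and $Z'=\mathcal F(!Q)$. For $E'\supseteq E$, Lemma 3.1(2) shows that $E'+Z$ and $E'+Z'$ enable the same transitions. Consider the symmetric closure of

$$\{(E',\,T\mid{!P},\,U\mid{!Q}):E'\supseteq E,\ T\asymp_{E'+Z}U\}.$$

Every opening of $T\mid{!P}$ is an opening of some $T\mid P^m$, with $m\ge0$, plus an idle $!P$. A challenge to $T\mid{!P}$ is therefore a challenge to $T\mid P^m$ at $E'+Z$.

By (2), extension and transitivity, $T\mid P^m\asymp_{E'+Z}U\mid Q^m$. The resulting answer remains valid with $Z'$ in place of $Z$. By Lemma 3.6(i) it lifts to $U\mid Q^m\mid{!Q}\equiv U\mid{!Q}$, and the outcome is in the candidate relation. Challenges from the other side are treated in the same way. Take $T=U=\mathbf 0$.

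(4) Add to $\asymp$ all triples of the stated form, and their mirror images. Both agents have empty frames and the same actions, with derivatives $P$ and $Q$.

(5) Add the triples in the same way. Both frames are empty. An action $(\nu A)(S,\Phi)$ of the case statement is precisely an action $(\nu A)(S,\Phi\cup\{\varphi_i\})$ of some branch $P_i$. The branch $Q_i$ answers it exactly. ∎

**Theorem 3.10 (Algebraic laws).** Structural congruence is contained in $\sim_E$ for all $E$. In particular, $!P\sim_EP\mid{!P}$ for every $P$. Moreover,

$$\begin{aligned}
\overline MN.(\nu a)P&\sim_E(\nu a)\overline MN.P&&\text{if }a\,\#\,M,N,\\
\underline M(\lambda\tilde x)N.(\nu a)P&\sim_E(\nu a)\underline M(\lambda\tilde x)N.P&&\text{if }a\,\#\,\tilde x,M,N,\\
\mathbf{case}\ \tilde\varphi:\widetilde{(\nu a)P}&\sim_E(\nu a)\mathbf{case}\ \tilde\varphi:\tilde P&&\text{if }a\,\#\,\tilde\varphi.
\end{aligned}$$

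The same laws hold for the other three bisimilarities.

*Proof.* The first claim is Lemma 3.4. In the displayed laws all frames are empty, so it suffices to show that the two sides have the same actions and derivatives.

The two case statements have the same active openings. In the prefix laws, $a$ occurs in no output message of the interaction. It therefore occurs in no message at all, and in no substituted term. So it is not extruded, and both sides have the derivative $(\nu a)P$, respectively $(\nu a)(P[\tilde x:=\tilde L])$. ∎

As usual, input requires closure under substitutions. Relate $P$ and $Q$ if $P\tilde\sigma\sim_\emptyset Q\tilde\sigma$ for every sequence $\tilde\sigma$ of substitutions. This relation is a congruence for all operators. The input case is proved like Theorem 3.9(4), with $[\tilde x:=\tilde L]$ appended to $\tilde\sigma$.

### 3.3. Weak congruence

**Definition 3.11.** Two agents are *rooted* if, for all $E$, they are related by $\approx_E$ and every challenge to either of them, with any label, has a prompt answer with outcome in $\approx$.

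They are *classically rooted* if, for all $\Theta$, they are related by $\approx^c_\Theta$ and every $\tau$-step of either is answered by at least one $\tau$-step, with outcome in $\approx^c$.

We write $P\cong Q$, respectively $P\cong^cQ$, if the corresponding property holds of $P\tilde\sigma$ and $Q\tilde\sigma$ for all $\tilde\sigma$.

**Theorem 3.12.** The relation $\cong$ is a congruence on all agents, and $\cong^c$ is a congruence on classical agents. Both satisfy the laws of Theorem 3.10.

*Proof.* The laws were proved with exact answers. Both root conditions are transitive, by the argument used for bisimilarity.

The liftings in Lemma 3.8 and Theorem 3.9(2) preserve promptness and non-emptiness of answers. In case (ii), the lifted answer is never empty. Hence restriction and parallel preserve both root conditions. Prefixes are answered exactly, using closure under substitutions for input.

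For replication, rooted agents are statically equivalent, because tests are answered promptly. In the classical variant the replicated agents are assertion-guarded. So Theorem 3.9(3) applies in both. A challenge to $!P$ is a challenge to some $P^m$. The agents $P^m$ and $Q^m$ satisfy the root condition, and the answer lifts as before.

For case, add to weak bisimilarity the pairs of case statements whose branches satisfy the root condition. Tests are answered exactly. An action comes from a branch $P_i$, with $\varphi_i$ added to its label. A prompt answer by $Q_i$ carries $\varphi_i$ in its first step, so it is an answer by the case statement.

In the classical variant the branches contribute nothing to the frame, so $\varphi_i$ holds in the environment. The answer by $Q_i$ is non-empty, and its first step takes place in that same environment. It can therefore carry $\varphi_i$ as well. ∎

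### 3.4. Validation

Fix a binary calculus. We mark the transitions and equivalences of [1] with $\circ$, and identify $\Theta$ with $\bigotimes\Theta$ when it is their environment. The output label $\overline K(\nu\tilde a)N$ of [1] corresponds to our action $(\nu\tilde a)(\{\underline KN\},\emptyset)$. The input label $\underline KN$ corresponds to $(\{\overline KN\},\emptyset)$.

Let $\equiv^\circ$ be the structural congruence of [1]. It is generated by the rules of Theorem 3.9 and the laws of Theorem 3.10 on classical agents, so it is contained in $\sim^c$.

We use the agreement between reductions and silent transitions proved in [1, Section 3.5]. It says that $P$ has a $\tau$-transition in the unit environment to an agent $\equiv^\circ P'$ iff

$$\begin{aligned}P&\equiv^\circ(\nu B)\big(\Theta\mid\mathcal C[\overline MN.P_1,\ \underline K(\lambda\tilde x)L.P_2]\big),\\ P'&\equiv^\circ(\nu B)\big(\Theta\mid P_1\mid P_2[\tilde x:=\tilde T]\mid\mathrm{ppr}(\mathcal C)\big),\end{aligned}\tag{$*$}$$

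where $N=L[\tilde x:=\tilde T]$, and $\Theta$ entails $M\rightsquigarrow K$ and the guards above the holes. The context $\mathcal C$ is built from assertion-guarded agents, parallel composition, and case branches leading to a hole. The agent $\mathrm{ppr}(\mathcal C)$ collects the components parallel to the holes.

**Lemma 3.13.** For classical $P$, the transitions of [1] under $\Theta$ and our transitions under $\Theta$ with the corresponding labels match each other, with derivatives related by $\sim^c_\Theta$.

*Proof.* A visible transition selects exactly one prefix. In [1] it is derived without Com, and the other rules do not depend on provenances. Our transitions obey those rules:

- In and Out hold by definition.
- Scope and Open are Lemma 3.5.
- Par is Lemma 3.6(i), after flattening the passive component.
- Case holds because a classical branch adds nothing to the frame.
- Rep follows from Lemma 3.4.

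Induction on derivations gives one inclusion. Induction on $P$ gives the other; for a replication, the selected prefix lies in a single copy. The derivatives agree up to $\equiv$.

For $\tau$, first let the environment be empty. The agent displayed in $(*)$ has an opening that selects the two holes, and thus has the displayed $\tau$-step in our semantics. Since $\equiv^\circ\subseteq\sim^c$, the agent $P$ has a matching step.

Conversely, an opening $(\nu B)(\Phi,G,R)$ of a classical agent brings it into the form $(\nu B)(\Theta\mid\mathcal C[G])$ up to $\equiv^\circ$, with guards $\Phi$ and $R\equiv^\circ\Theta\mid\mathrm{ppr}(\mathcal C)$. This is by induction on Definition 2.5. Use scope extension for parallel, the case law for case, and unfolding for replication. Each of our $\tau$-steps thus has the form $(*)$.

For general $\Theta$, apply this to $P\mid\Theta$. In both semantics its transitions are those of $P$ under $\Theta$. For the same reason, $P'\mid\Theta\sim^c_\emptyset P''\mid\Theta$ implies $P'\sim^c_\Theta P''$. ∎

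One point is needed for the weak case. The definition in [1, 3] asks the answering agent to reach a state that entails *all* conditions entailed by the challenger, whereas our tests are finite. We bridge this with characteristic conditions, an idea from [3].

For frames $F,F'$ in the sense of [1], write $F\le F'$ if $F'$ entails every condition of the given calculus that $F$ entails. For each such $F$ and finite set $W$ of names, add a condition $\chi(W,F)$ with

$$\Theta\vdash\chi(W,F)\iff F\le(\nu\,\mathrm n(\Theta){\setminus}W)\textstyle\bigotimes\Theta.$$

These conditions occur only in labels, so they need no substitution function, and all results above apply.

**Theorem 3.14 (Conservativity for classical environments).** In a binary calculus, $\sim^c$ equals $\sim^\circ$. If labels may use characteristic conditions, then $\approx^c$ equals $\approx^\circ$ and $\cong^c$ equals $\cong^\circ$.

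*Proof.* By Lemma 3.13, $\sim^c$ is a strong bisimulation between the two transition systems. It preserves frames up to static equivalence and is closed under extension. Composing with it on both sides transfers strong, weak and rooted bisimulations between the systems. It remains to compare the games.

For classical agents and simple environments, an action $(\nu A)(S,\Phi)$ is possible iff the same action with empty $\Phi$ is possible and the test $?\Phi$ succeeds. Agreement on tests is static equivalence in the sense of [1]. This proves the strong case.

For the weak case, let $F_P$ be the frame of $P$ composed with the environment $\Theta$. The game of [1] is ours, with $Y$ as the added assertion, except that it demands $F_P\le F_{Q_1}$ where we demand that $Q_1$ pass one test passed by $P$.

If $F_P\le F_{Q_1}$, then $Q_1$ passes every such test. This includes characteristic conditions, because restricting the same names in two frames preserves $\le$. Conversely, let $W=\mathrm n(\Theta,P,Q)$. Then $P$ satisfies $\chi(W,F_P)$. Since $\mathrm n(Q_1)\subseteq W$, the agent $Q_1$ satisfies it iff $F_P\le F_{Q_1}$. The root conditions are identical. ∎

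The congruence and algebraic theorems of [1] are thus instances of Theorems 3.9, 3.10 and 3.12. For strong bisimilarity more is true: the new environments have no additional distinguishing power.

**Theorem 3.15 (Full conservativity).** In a binary calculus, for classical $P$ and $Q$, we have $P\sim_\Theta Q$ iff $P\sim^\circ_\Theta Q$.

*Proof.* Restricting $\sim$ to classical agents and simple environments gives a classical bisimulation. By Theorem 3.14, it remains to show $\sim^c\subseteq\sim$.

We begin with a finiteness observation. The environment enters a transition of $Q$ with label $(\nu A)(S,\Phi)$ only through the judgement

$$E+\mathcal F(R)\models\Phi\cup\Phi'\cup\mathrm{link}(S+S').$$

Call $(\nu B)(\mathcal F(R),\ \Phi'\cup\mathrm{link}(S+S'))$, up to renaming and vacuous binders, the *requirement* of that transition.

For a fixed classical $Q$ and a fixed label there are only finitely many requirements. Indeed, at most two prefixes are selected, and the link condition depends only on subjects. Only the at most two active copies of a replicated agent matter, because idle copies contribute neither guards nor frame. Induction on $Q$ now gives finiteness. A test has just one requirement, given by the idle opening.

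*Claim.* Suppose $P\sim^c_{\mathrm{as}(E)}Q$ and $E\rhd P\xrightarrow{\ell}P'$, with bound names fresh for $Q$. Then there is a transition $E\rhd Q\xrightarrow{\ell}Q'$ with $P'\sim^c_{\mathrm{as}(E')}Q'$, for some unfolding $E'$ of $E$ whose new names are fresh for $P,Q,\ell$.

Fix the opening and firing behind the transition of $P$. We use induction on the derivation of its satisfaction judgement, for all $E$ at once. As $P$ is classical, every replication in that judgement belongs to $E$. New names are always chosen fresh for $P,Q,\ell$ and the opening.

- *Base.* Here $E$ is simple, and the hypothesis gives the answer.
- *Copy.* The premise concerns an unfolding $E_1$ of $E$. By extension, $P\sim^c_{\mathrm{as}(E_1)}Q$, so the induction hypothesis gives a transition of $Q$ under $E_1$. By Copy it is also a transition under $E$. An unfolding of $E_1$ is an unfolding of $E$.
- *Limit.* Here $E=E_0+{!U}$, and the premises concern $E_n=E_0+U^n$ for infinitely many $n$. By extension and the induction hypothesis, each gives a transition $E_n\rhd Q\xrightarrow{\ell}Q'_n$ and an unfolding $E'_n$ of $E_n$. Infinitely many of these transitions have the same requirement. By Limit, that requirement is met under $E$. Choose any one of these $n$. Then $E\rhd Q\xrightarrow{\ell}Q'_n$, and $E'_n+{!U}$ is an unfolding of $E$ with the same assertions as $E'_n$.

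This proves the claim.

Now relate classical $P$ and $Q$ at $E$ if $P\sim^c_{\mathrm{as}(E')}Q$ for some unfolding $E'$ of $E$ whose new names are fresh for $P,Q$. By equivariance, these names can also be taken fresh for any given label or extension. So the relation is closed under extension.

By Lemma 3.1(1), transitions with such a label are the same under $E$ and under $E'$. The claim, applied to $E'$, gives an exact answer. By Lemma 3.3 the new names are fresh for the derivatives, so the outcome is again in the relation. It is therefore a strong bisimulation containing $\sim^c$. ∎

### 3.5. Counterexamples

One would like Theorem 3.15 for weak equivalence too. We show that this fails for a reason independent of our design.

Consider the following binary calculus. Terms are names, and connectivity is equality of names. Assertions are integers, composed by addition. Besides equalities there are conditions $(\ge m)$ for $m\in\mathbb Z$, entailed when the sum of the assertions is at least $m$. This is a valid psi-calculus of [1].

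Let $\tau.P$ abbreviate a communication on a private channel followed by $P$, and put

$$V={!\tau.(\!|1|\!)}\mid{!\tau.(\!|{-1}|\!)}.$$

This classical agent can silently move the sum to any value.

**Theorem 3.16.** Consider any semantics for the agents $T\mid{!(\!|{-1}|\!)}$, with $T$ classical, that has the following two properties, with derivatives taken up to $\equiv^\circ$.

- If $T$ has a transition to $T'$ in [1] under $-n$ for all $n\geq 0$, then $T\mid{!(\!|{-1}|\!)}$ has that transition to $T'\mid{!(\!|{-1}|\!)}$.
- Every transition of $T\mid{!(\!|{-1}|\!)}$ arises in this way from a transition that $T$ has under $-n$ for infinitely many $n$.

Then no equivalence that contains $\cong^\circ$ and is preserved by parallel composition respects weak output barbs.

*Proof.* Let

$$P_\Theta=V\mid\Theta\mid\overline aa.\mathbf 0,\qquad Q_\Theta=V\mid\Theta\mid\mathbf{case}\ (\ge0):\overline aa.\mathbf 0.$$

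In every environment of [1], relate $P_\Theta$ with $Q_{\Theta'}$, and $V\mid\Theta$ with $V\mid\Theta'$, whenever $\Theta$ and $\Theta'$ have equal sums. Close this under symmetry and $\equiv^\circ$.

Related agents have equivalent frames. Silent steps, and outputs of $Q_{\Theta'}$, are matched directly. To match an output of $P_\Theta$, the agent $Q_{\Theta'}$ raises the sum until its guard holds. This preserves every entailed condition. It then outputs, and restores its own sum under whatever assertion is added.

So the relation is a weak bisimulation in which $\tau$ is matched by $\tau$. Substitutions only rename $a$. Hence $P_\emptyset\cong^\circ Q_\emptyset$.

By the first property, $P_\emptyset\mid{!(\!|{-1}|\!)}$ can output on $a$. By the second, every silent descendant of $Q_\emptyset\mid{!(\!|{-1}|\!)}$ has the form $Q_\Theta\mid{!(\!|{-1}|\!)}$. An output from it would need $\sum\Theta-n\ge0$ for infinitely many $n$, which is impossible. ∎

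**Proposition 3.17.** Neither hypothesis of Theorem 3.9(3) can be dropped.

*Proof.* By induction on derivations, satisfaction in this calculus is unchanged when the assertions of an environment are replaced by others with the same sum. By Proposition 3.2(3), the steps of $V$ are available in every environment.

Hence all agents $V\mid\Theta$ are weakly bisimilar: each can silently reach the sum of any other, and none has a visible action. In particular, $V\approx_\emptyset V\mid(\!|{-1}|\!)$. Now $!V$ passes the test $?\{\ge0\}$. By Proposition 3.2(1), no silent descendant of $!(V\mid(\!|{-1}|\!))$ does. So static equivalence is needed.

Next let $E=\{!(\!|{-1}|\!)\}$. By Lemma 3.1(1), $E$ absorbs $-1$, and therefore also $1$. So $(\!|1|\!)\sim_E\mathbf 0$. But $E+{!(\!|1|\!)}\models\{\ge0\}$, by applying Limit first to $E$ and then to $!(\!|1|\!)$, whereas $E\not\models\{\ge0\}$. So $!(\!|1|\!)\not\sim_E{!\mathbf 0}$, and the environment must be simple. ∎

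## 4. Expressiveness

**Broadcast.** Given any connectivity $\rightsquigarrow$, put

$$\mathrm{link}(\{\overline MN,\underline{K_1}N,\dots,\underline{K_n}N\})=\{M\rightsquigarrow K_1,\dots,M\rightsquigarrow K_n\}\qquad(n\ge0).$$

This is unreliable broadcast. In [4], sender and receivers meet through an intermediate channel whose support is bounded by theirs. As observed in [1], that precludes name fusion. Here there is no intermediate channel and no condition on supports. With fusions as assertions,

$$(\nu x)\big((\!|x=a|\!)\mid\overline xN.P\big)\ \mid\ \underline a(\lambda z)z.Q\ \mid\ (\nu y)\big((\!|y=a|\!)\mid\underline y(\lambda z)z.R\big)$$

delivers $N$ to both receivers in one step. Theorems 3.9, 3.10 and 3.12 all apply. This realises the broadcast calculus suggested in the conclusion of [1], with openings in place of provenances.

**Joins.** If terms include pairs, put

$$\mathrm{link}\big(\{\overline{M_1}N_1,\ \overline{M_2}N_2,\ \underline{(K_1,K_2)}\,(N_1,N_2)\}\big)=\{M_1\rightsquigarrow K_1,\ M_2\rightsquigarrow K_2\}.$$

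One input now consumes two outputs atomically. Every received name has been sent, so this is again an instance.

## 5. Conclusion and related work

Neither guardedness nor binary communication is needed for the bisimulation theory of psi-calculi. Removing guardedness leaves strong bisimilarity on the old agents intact. Weak equivalence must become finer once assertions can be replicated.

The closest work is [1], whose theorems we extend. Our openings are related to its reduction contexts and to Milner's commitments [9]. Checking connectivity only when all participants are known resembles the late connectivity discussed in [1], which credits a similar design to Magnus Johansson. The shape of our weak bisimulation comes from [3], and Lemma 3.8 is a standard up-to technique [11].

Labels that describe the missing part of an interaction follow the idea of Leifer and Milner [8]. Checking conditions together with the assertions a step would add resembles atomic tell in concurrent constraint programming [12].

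Multiparty interaction with name passing has been studied through synchronisation algebras [6] and the link-calculus [5], and the expressiveness of joins in [7]. Our concern has been to combine it with scoped assertions in an arbitrary logic.

We have not treated interactions that depend on the absence of a prefix, such as reliable broadcast or priorities [10]. Nor have we given a barbed characterisation of the extended bisimilarities.
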